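\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{propn}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{defn}{Definition}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\tth}{\tilde{\mathtt{h}}}

\title{Graviton scattering in radiative space-times\\ beyond MHV and beyond self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
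All-multiplicity graviton amplitudes in radiative space-times have so far been derived only for self-dual backgrounds and MHV helicity configurations. We go beyond both restrictions. For self-dual radiative space-times, we prove the N$^k$MHV formula conjectured by Adamo, Mason and Sharma, and resum all of its tail terms into nested Poisson brackets. For arbitrary vacuum plane waves in any dimension, including real Lorentzian ones, we derive a formula for the tree amplitude of any number of gravitons with any polarisations. It is a sum of residues of one worldsheet integrand, in which the background enters only through a scalar wavefunction at each light-cone interaction point. Both formulae are in closed form and are proved to all orders in the background field. They are shown to be exact at finite field strength in the MHV sector and for plane waves without velocity memory or caustics, respectively.
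\end{abstract}

\section{Introduction}

Around Minkowski space, the tree-level S-matrix of general relativity is known in closed form. Hodges' determinant gives the maximal helicity violating (MHV) amplitudes~\cite{Hodges}, the Cachazo--Skinner formula covers all helicities~\cite{CS,CMS}, and the Cachazo--He--Yuan (CHY) formula covers all dimensions~\cite{CHY}. Far less is known when the gravitons scatter inside a non-linear gravitational wave.

The strongest results are due to Adamo, Mason and Sharma~\cite{AMS}. They derived the MHV amplitude at any multiplicity on any self-dual radiative space-time, and conjectured a formula for the other helicity sectors. Both expressions are sums over `tails', each tail carrying an extra integral over a sphere. The MHV result has since been extended to self-dual Taub--NUT~\cite{ABMS}, and the conjecture has been used to propose a KLT kernel on self-dual backgrounds~\cite{AK}. None of these backgrounds is real in Lorentzian signature. On a real plane wave, the three-graviton amplitude is known~\cite{ACMN,ACMN2}, as are low-point amplitudes with matter~\cite{ACIK}, but we know of no formula at general multiplicity.

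\medskip

This paper contains two results. The first (proposition~\ref{prop:sd}) proves the conjecture of~\cite{AMS} and removes its tail sums. For $p$ positive helicity gravitons with background-dressed wavefunctions $W_j$, the determinants, news functions and sphere integrals combine into
\[
\sum_{\mathrm{perms}(2,\ldots,p)}\frac{\{\cdots\{\{W_1,W_2\},W_3\},\ldots,W_p\}}{\sx_{12}\,\sx_{23}\cdots\sx_{p-1\,p}}\,,
\]
where $\sx_{ij}$ is a difference of worldsheet coordinates.

The second result (proposition~\ref{prop:pw}) dispenses with self-duality. On any vacuum plane wave in $D\geq4$ dimensions, the $n$-graviton amplitude has the form
\[
\cM_n=\delta^{D-1}\Big(\sum_i k_i\Big)\sum_{\Gamma}\int\d^{n-2}u\;\Theta_\Gamma\oint_\Gamma\d\mu\;\,\cP^2\prod_{r=1}^{n-2}w_r\,.
\]
Here $\Gamma$ runs over trivalent trees, $\Theta_\Gamma$ orders the real lightfront times $u_r$, and $\oint_\Gamma$ is a residue at a corner of the moduli space of $n$-punctured spheres. The measure $\d\mu$ and the operator-valued Pfaffian $\cP$ do not depend on the background. All background dependence sits in the explicit scalar wavefunctions $w_r$.

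Both results come from resumming infinitely many flat space amplitudes. For plane waves, the background gravitons gather in clusters at $n-2$ points of the CHY sphere. The contribution of a cluster does not depend on the rest of the process, so it can be read off from a three-point amplitude.

\medskip

Section~\ref{sec:bg} defines the amplitudes and the sense in which they are computed. Section~\ref{sec:sd} treats self-dual radiative space-times, and section~\ref{sec:pw} treats general plane waves. Section~\ref{sec:disc} lists what remains open. A residue theorem is proved in appendix~\ref{app}.

\section{Radiative backgrounds and their amplitudes}\label{sec:bg}

We absorb a factor of $\im$ into every momentum, so that a flat wavefunction is $\e^{k\cdot x}$ and physical momenta are imaginary. Overall powers of the coupling and of $2\pi$ are dropped. A set used as a subscript on a momentum or frequency denotes a sum, as in $k_I=\sum_{i\in I}k_i$.

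\subsection{Expansion in the background}

Take linear gravitons $h_1,\ldots,h_m$ with generic momenta, and parameters with $c_b^2=0$. There is a formal vacuum solution $\eta+\sum_bc_bh_b+\cdots$ in which each monomial in the $c_b$ carries the corresponding total momentum. It is unique up to diffeomorphisms, and is called the perturbiner~\cite{RS}. Superposing such solutions gives the expansion of a radiative space-time in its free data.

We call the coefficient of $c_1\cdots c_m$ in an $n$-point tree amplitude on this background its $m$th \emph{kernel}. It equals the flat amplitude of $n+m$ gravitons, since both are the same multilinear term of the on-shell action.

\begin{defn}
A formula holds \emph{to all orders in the background} if it has the correct kernels, at generic momenta, for every $m\geq0$.
\end{defn}

\subsection{Plane waves}\label{sec:waves}

A vacuum plane wave has metric
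\begin{equation}\label{metric}
\d s^2=2\,\d u\,\d v+\d y\cdot\d y+y\cdot H(u)\,y\;\d u^2\,,
\end{equation}
where $y$ has $D-2$ components and $H$ is an arbitrary symmetric trace-free matrix. Let $N=\p_v$, and define
\begin{equation}
\ddot E=HE\,,\qquad S=\dot EE^{-1}\,,\qquad \dot B=E^{-1}E^{-T}\,,
\end{equation}
with $E=1$ and $B=u$ in the far past. For kernels, we take $H=\sum_a c_aH_a\e^{\omega_au}$ and expand $E-1$ and $B-u$ in products of these exponentials.

\paragraph{Momentum eigenstates:} A null momentum $k$ is fixed by $\alpha=N\cdot k$ and its transverse part $\bk$. The corresponding solution of the wave equation is~\cite{Ward,ACMN}
\begin{equation}\label{scalar}
\Phi_{\alpha,\bk}=(\det E)^{-1/2}\exp\Big(\alpha v+\frac{\alpha}{2}\,y\cdot Sy+\bk\cdot E^{-1}y-\frac{\bk\cdot B\bk}{2\alpha}\Big)\,.
\end{equation}
For a null transverse vector $e$, the graviton is $h=\big(e\cdot\d y-\alpha^{-1}\d u\;e\cdot\p_y\big)^2\Phi$~\cite{ACMN}. In the far past it is $\epsilon\epsilon\,\e^{k\cdot x}$, with $\epsilon=e\cdot(\d y-\bk\,\d u/\alpha)$. In particular $\epsilon\cdot N=0$.

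We will need one three-point amplitude. Add two flat transverse directions on which nothing depends, and let $e_1,e_2$ span them, with $e_1\cdot e_2=1$. Gravitons 1 and 2 then form a minimally coupled complex scalar, so $\cM_3=-\int h_3^{\mu\nu}\p_\mu\Phi_1\p_\nu\Phi_2$. The $v$ and $y$ integrals give $\det E$ times $\delta^{D-1}:=\delta(\sum\alpha_i)\,\delta^{D-2}(\sum\bk_i)$. With $\ell=(\alpha_1\bk_2-\alpha_2\bk_1)/\alpha_3$,
\begin{equation}\label{three}
\cM_3=\delta^{D-1}\int\frac{\d u}{\sqrt{\det E}}\;\e^{-\sum_i\bk_i\cdot B\bk_i/2\alpha_i}\Big[(e_3\cdot E^{-T}\ell)^2-\frac{\alpha_1\alpha_2}{\alpha_3}\,e_3\cdot Se_3\Big]\,.
\end{equation}

\paragraph{Kernels from flat space:} Replace $y\cdot Hy$ in \eqref{metric} by $\sum_{a=1}^mc_a\e^{q_a\cdot x}$, where
\begin{equation}\label{qa}
q_a=\omega_aN+\tau\beta_a\,,\qquad \beta_a\ \text{transverse and null}.
\end{equation}
This pp-wave is an exact vacuum solution, linear in the $c_a$. Its kernel is the flat amplitude with $m$ extra gravitons of momenta $q_a$ and polarisation vector $N$. In background Feynman diagrams the denominators are $(k_I+q_T)^2$, where $I$ is a non-empty proper subset of the external particles. These do not vanish at $\tau=0$, so the amplitude has a Taylor expansion in the $\tau\beta_a$.

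The term quadratic in every $\beta_a$ is the kernel of the plane wave with $H_a=\frac12\beta_a\beta_a$, and such matrices span all symmetric trace-free ones. We will find that the flat amplitude is $\delta^D(\sum k_i+\sum q_a)\,\tau^{2m}(R+O(\tau))$. It follows that $R$ is a polynomial in the $\beta_a$, and that
\begin{equation}\label{rule}
\text{plane wave kernel}=\delta^D\Big(\sum_ik_i+\sum_a\omega_aN\Big)\times\big(\text{part of $R$ quadratic in each $\beta_a$}\big)\,.
\end{equation}

\section{N$^k$MHV scattering in self-dual space-times}\label{sec:sd}

In this section $D=4$ and the notation follows~\cite{AMS}. Momenta are $\kappa_i\tilde\kappa_i$, and $(i\,j)$ is the contraction of homogeneous coordinates $\sigma_i,\sigma_j$ on $\mathbb{P}^1$. The negative helicity gravitons form a set $\tth$ of size $d+1\geq2$. The positive helicity gravitons are labelled $1,\ldots,p$, with $p\geq1$.

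\subsection{Flat amplitudes and curves in twistor space}

Let $(\mu,\lambda)(\sigma)$ be the bosonic part of a degree $d$ map $Z(\sigma)$ to twistor space. Define
\[
\Lambda(\sigma)=\prod_{l\in\tth}(\sigma\,l)\,,\qquad\Lambda_j=\Lambda(\sigma_j)\,,\qquad
\int_j:=\int\frac{\mathrm{D}\sigma_j}{\Lambda_j^2}\,\frac{\d s_j}{s_j^3}\;\bar\delta^2\big(\kappa_j-s_j\lambda(\sigma_j)\big)\,.
\]
The Cachazo--Skinner formula was proved in~\cite{CMS}. After applying the matrix-tree theorem~\cite{AMSsigma,AMS}, it reads
\begin{equation}\label{CSf}
\cM^{\mathrm{flat}}=\int\d\nu\;\prod_{j=1}^p\int_j\e^{s_j[\mu(\sigma_j)\,j]}\sum_{\substack{\text{trees on}\\ \{1,\ldots,p\}}}\;\prod_{\text{edges }ij}s_is_j\Lambda_i\Lambda_j\frac{[i\,j]}{(i\,j)}\,,
\end{equation}
with a constant per leg absorbed into the states. The measure is
\[
\d\nu=\frac{\d^{4|8(d+1)}U}{\mathrm{vol\,GL}(2,\mathbb{C})}\,\frac{\det'(\mathbb{H}^\vee)}{\prod_{l<l'}(l\,l')^2}\prod_{l\in\tth}h_l(Z(\sigma_l))\,\mathrm{D}\sigma_l\,,
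\]
where $U$ are the map moduli and $\det'(\mathbb{H}^\vee)$ is the resultant of $\lambda(\sigma)$. It does not involve the positive helicity gravitons. We use the values $m_l=\mu(\sigma_l)$, $l\in\tth$, as coordinates on the moduli of $\mu$.

A self-dual radiative background has twistor Hamiltonian $\mathsf{h}=\sum_bc_bh_b$. Its holomorphic curves $\mu=F(\sigma)$ obey $\dbar F^{\dot\alpha}=\p\mathsf{h}/\p\mu_{\dot\alpha}$. Imposing $F(\sigma_l)=m_l$, and normalising states as above, this becomes
\begin{equation}\label{curve}
F(\sigma)=\mu(\sigma)+\Lambda(\sigma)\sum_bc_b\int_b\frac{s_b\Lambda_b\,\tilde\kappa_b}{(b\,\sigma)}\,W_b\,,\qquad W_j:=\e^{s_j[F(\sigma_j)\,j]}\,.
\end{equation}
Choose any $o\in\tth$. Define a Poisson bracket acting on $m_o$ alone, and a worldsheet separation, by
\begin{equation}
\{[m_o\,a],[m_o\,a']\}=[a\,a']\prod_{l\in\tth\setminus o}(o\,l)^2\,,\qquad \sx_{ij}=\frac{(i\,j)}{(i\,o)(j\,o)}\,,
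\end{equation}
where $a,a'$ are constant spinors. The Schouten identity gives $\sx_{ij}+\sx_{jk}=\sx_{ik}$.

Let $\delta_j$ denote the first-order change caused by adding graviton $j$ to the sum in \eqref{curve}, with $\sigma_j$ and $s_j$ left unintegrated.

\begin{lemma}\label{lem:ward}
On any background, $\delta_jW_i=\{W_i,W_j\}/\sx_{ij}$.
\end{lemma}

\begin{proof}
Define a $2\times2$ matrix $G(\sigma)$ of weight zero by
\[
\frac{\p F(\sigma)}{\p m_o}=G(\sigma)\prod_{l\neq o}\frac{(\sigma\,l)}{(o\,l)}\,.
\]
It is regular, equals $1$ at $\sigma_o$, and solves the linearised curve equation $\dbar G=AG$. The matrix $A^{\dot\alpha}{}_{\dot\beta}=\p^2\mathsf{h}/\p\mu_{\dot\alpha}\p\mu^{\dot\beta}$ is trace-free. Hence $\det G$ is holomorphic, and so equals $1$.

The variation $\delta_jF$ solves the same linear equation away from $\sigma_j$. It vanishes at every $\sigma_l$, and has polar part $\Lambda(\sigma)s_j\Lambda_j\tilde\kappa_jW_j/(j\,\sigma)$. Now consider
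\[
\frac{(j\,o)(\sigma\,o)}{(j\,\sigma)}\,\{W_j,F(\sigma)\}\,.
\]
This is $\Lambda(\sigma)/(j\,\sigma)$ times a constant combination of the columns of $G$, so it has the first two properties. It has the third because $\det G(\sigma_j)=1$. Its difference from $\delta_jF$ is therefore $\Lambda G$ times a holomorphic section of $\mathcal{O}(-1)^{\oplus2}$, and vanishes. Evaluating at $\sigma_i$ proves the lemma.
\end{proof}

\subsection{Amplitudes without tails}

\begin{propn}\label{prop:sd}
To all orders in any self-dual radiative background, the N$^{\,d-1}$MHV amplitude is
\begin{equation}\label{sdamp}
\cM_{n,d}=\int\d\nu\;\prod_{j=1}^p\int_j\;\sum_{\mathrm{perms}(2,\ldots,p)}\frac{\{\cdots\{\{W_1,W_2\},W_3\},\ldots,W_p\}}{\sx_{12}\,\sx_{23}\cdots\sx_{p-1\,p}}\,.
\end{equation}
It also equals the formula conjectured in~\cite[\S4.2]{AMS}, with curves labelled by the $m_l$ and a symmetry factor $1/t!$ understood for $t$ tails.
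\end{propn}

\begin{proof}
The kernels are given by \eqref{CSf}, with trees on $\{1,\ldots,p\}$ together with a set of background vertices. The measure $\d\nu$ is the same for all kernels. For $p=1$, these trees are exactly those generated by iterating \eqref{curve} inside $W_1$, so they sum to $W_1$. For $p>1$, regard gravitons $2,\ldots,p$ as further constituents of the background. The sum is then $\delta_p\cdots\delta_2W_1$.

We evaluate this by induction on $p$. Let $R_j=\{\,\cdot\,,W_j\}$ act from the right, so that a nested bracket is a word $W_1R_2\cdots R_{p-1}$. The bracket does not depend on the background. Lemma~\ref{lem:ward} and the Jacobi identity therefore give
\[
\delta_pW_1=\frac{W_1R_p}{\sx_{1p}}\,,\qquad\delta_pR_i=\frac{R_iR_p-R_pR_i}{\sx_{ip}}\,.
\]
So $\delta_p$ inserts $R_p$ between consecutive letters $i,i'$ with coefficient
\[
\frac{1}{\sx_{ip}}-\frac{1}{\sx_{i'p}}=\frac{\sx_{ii'}}{\sx_{ip}\,\sx_{pi'}}\,,
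\]
and after the last letter $i$ with coefficient $1/\sx_{ip}$. This turns the sum in \eqref{sdamp} for $p-1$ into the sum for $p$.

The same trees can be summed in another order. First sum the branches containing no external graviton, which replaces $\mu$ by $F$ at each remaining vertex. Next sum the chains of bivalent background vertices. This replaces each edge by the Green's function of the linearised curve equation, so it inserts $G(\sigma)G(\sigma')^{-1}$. What remains are trees on the external gravitons and $t$ unlabelled background vertices of valence at least three, each carrying that number of $\mu$-derivatives of $\mathsf{h}$. This is the tree correlator whose evaluation by the matrix-tree theorem is the conjectured formula.
\end{proof}

The authors of~\cite{AMS} remark that expanding their conjecture in the background should return flat amplitudes, and the last paragraph makes that remark precise. The Poisson form \eqref{sdamp} has flat space relatives: the permutation sum of Mason and Skinner~\cite{MS}, the kinematic algebra of~\cite{MO}, and the $Lw_{1+\infty}$ Ward identity of~\cite{GHM}.

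\paragraph{The MHV sector:} For $d=1$ and $\tth=\{o,o'\}$, the curves are the points of space-time and the integrals $\int_j$ set $\sigma_j=\kappa_j$. Then $W_j=\e^{[F(x,\kappa_j)\,j]}$ and
\begin{equation}\label{mhv}
\cM_{n,1}=\frac{\la o\,o'\ra^6}{\prod_{j=1}^{p}\la j\,o\ra^2\la j\,o'\ra^2}\int\d^4x\sqrt{g}\;W_oW_{o'}\sum_{\mathrm{perms}(2,\ldots,p)}\frac{\{\cdots\{W_1,W_2\},\ldots,W_p\}}{\sx_{12}\cdots\sx_{p-1\,p}}\,,
\end{equation}
where $\{f,f'\}=\kappa_{o'}^\alpha\kappa_{o'}^\beta\,\nabla_\alpha{}^{\dot\alpha}f\,\nabla_{\beta\dot\alpha}f'$. In~\cite[\S3]{AMS}, the MHV integrand is derived from general relativity at finite field as the $p$th variation of a sigma model action, whose first variation is $\int_1W_1$. Lemma~\ref{lem:ward} uses no expansion in the background, so \eqref{mhv} is exact at finite field as well. The tails are now produced by derivatives acting on the dressed momenta. At four points, $\{W_1,W_2\}=\la1\,o'\ra\la2\,o'\ra[\![1\,2]\!]W_1W_2$ in terms of the dressed bracket of~\cite{AMS}, and \eqref{mhv} agrees with the Feynman diagram result given there.

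\section{Scattering in general plane waves}\label{sec:pw}

We now take an arbitrary profile $H$, dimension $D$ and polarisations. The formula is stated in \S\ref{sec:formula}. In \S\ref{sec:loc} the flat amplitude is localised to the corners of the moduli space of the \emph{external} punctures, and in \S\ref{sec:resum} the background punctures are summed. Finite fields and checks follow.

\subsection{The amplitude}\label{sec:formula}

Take $n\geq3$ gravitons with generic momenta obeying $\sum\alpha_i=0$ and $\sum\bk_i=0$. Place them at affine points $\sigma_i$ on the sphere, with $\sigma_1,\sigma_2,\sigma_3$ fixed, and write $\sigma_{ij}=\sigma_i-\sigma_j$. Set
\[
P(\sigma)=\sum_{i=1}^n\frac{k_i}{\sigma-\sigma_i}\,,\qquad P_+=N\cdot P\,.
\]
The 1-form $P_+\d\sigma$ has $n-2$ zeros $z_r$. These are Mandelstam's interaction points~\cite{Mandelstam}, whose role in the flat scattering equations was shown by Berkovits, Guillen and Mason~\cite{BGM}. Let $\rho_r=P_+'(z_r)$, and let $p_r$ be the transverse part of $P(z_r)$.

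To each interaction point we attach the wavefunction $\Phi_{-\rho_r,p_r}$, divided by its flat value:
\begin{equation}\label{w}
w_r(u,y)=(\det E)^{-1/2}\exp\Big(-\frac{\rho_r}{2}\,y\cdot Sy+p_r\cdot(E^{-1}-1)y+\frac{p_r\cdot(B-u)p_r}{2\rho_r}\Big)\,.
\end{equation}

\paragraph{The Pfaffian:} Introduce free fermions with $\la\psi^\mu(\sigma)\psi^\nu(\sigma')\ra=\eta^{\mu\nu}/(\sigma-\sigma')$, and let $\chi=N\cdot\psi$. Define
\begin{align}
V_i&=\big(\epsilon_i\cdot P+k_i\cdot\psi\;\epsilon_i\cdot\psi\big)(\sigma_i)\,,\\
L_r&=1-\frac{(\psi\chi)(z_r)\cdot\p_{y_r}}{\rho_r}+\frac{(\chi\p\chi)(z_r)}{\rho_r}\Big(\p_{u_r}-\frac{p_r\cdot\p_{y_r}}{\rho_r}\Big)\,,\label{L}\\
\cP&=\frac{1}{\sigma_{12}}\Big\la\epsilon_1\cdot\psi(\sigma_1)\;\epsilon_2\cdot\psi(\sigma_2)\prod_{i=3}^nV_i\prod_{r=1}^{n-2}L_r\Big\ra\,.\label{Pf}
\end{align}
Each $V_i$ and $L_r$ is a scalar plus a product of two fermions. By Wick's theorem, $\cP$ is a Pfaffian whose entries are commuting differential operators.

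\paragraph{The contour:} The boundary divisors of $\overline{M}_{0,n}$ correspond to splittings of the particles into two sets, each with at least two elements. We label a splitting by its net outgoing side $I$, for which $\mathrm{Im}\,\alpha_I<0$. Near this divisor the sphere has a long neck, which contains no $z_r$ because $\alpha_I\neq0$. Let $\gamma_I$ circle the neck, anticlockwise around $I$. Define a holomorphic vector field near the divisor by
\begin{equation}\label{Y}
Y_I=\sum_{i=4}^nY^i_I\frac{\p}{\p\sigma_i}\,,\qquad Y_I^i=\frac{1}{2\pi\im}\oint_{\gamma_I}\frac{\varphi_i\,\d\sigma}{P_+}\,,\qquad\varphi_i=\frac{1}{\sigma-\sigma_i}\prod_{j=1}^3\frac{\sigma_{ij}}{\sigma-\sigma_j}\,.
\end{equation}

A trivalent tree $\Gamma$ with internal edges $I_1,\ldots,I_{n-3}$ labels a corner, where $n-3$ divisors $t_{I_a}=0$ meet. Let $\oint_\Gamma$ be $(2\pi\im)^{3-n}$ times the integral over a small torus $|t_{I_a}|=\text{const}$, oriented by this order of the edges. Let $J_\Gamma=\det(Y^i_{I_a})$.

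Near the corner, each vertex of $\Gamma$ carries exactly one $z_r$, and we assign it a time $u_r$. Put $\Theta_\Gamma=\prod_I\Theta(u_{I^+}-u_{I^-})$, where $I^+$ is the end of the edge on the side $I$, and $I^-$ is the other end.

\begin{propn}\label{prop:pw}
To all orders in any vacuum plane wave \eqref{metric}, in any dimension $D\geq4$, the tree amplitude of $n$ gravitons with arbitrary polarisations is
\begin{multline}\label{main}
\cM_n=\Big(\!-\frac12\Big)^{n-3}\delta^{D-1}\sum_\Gamma\int_{\mathbb{R}^{n-2}}\d^{n-2}u\;\Theta_\Gamma\oint_\Gamma\d\sigma_4\cdots\d\sigma_n\,(\sigma_{12}\sigma_{23}\sigma_{31})^2\,J_\Gamma\\
\times\exp\Big(\sum_{r=1}^{n-2}\frac{p_r^2\,u_r}{2\rho_r}\Big)\bigg[\cP^2\prod_{r=1}^{n-2}w_r(u_r,y_r)\bigg]_{y_r=0}\,.
\end{multline}
\end{propn}

The tensor $p_rp_r/\rho_r$ is the residue at $z_r$ of the transverse part of $PP\,\d\sigma/P_+$, so it is holomorphic at the corner. The integrand therefore has a pole of finite order there, and each residue involves finitely many derivatives. The result is an exponential, times $\prod_r(\det E(u_r))^{-1/2}$, times a polynomial in $E^{-1}$, $S$ and $B$.

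\subsection{Localising the flat amplitude}\label{sec:loc}

Add $m$ gravitons \eqref{qa} at points $\sigma_a$. The kinematics are adjusted holomorphically in $\tau$ to conserve momentum. Let $A,A'$ run over all $n+m$ particles, and set
\[
\hat P=P+\sum_a\frac{q_a}{\sigma-\sigma_a}\,,\qquad f_A=\mathrm{Res}_{\sigma_A}\,\tfrac12\hat P^2\,.
\]
The CHY formula~\cite{CHY} is
\begin{equation}\label{chy}
\cM^{\mathrm{flat}}=\Big(\!-\frac12\Big)^{n+m-3}\delta^D\sum_{f=0}\frac{(\sigma_{12}\sigma_{23}\sigma_{31})^2\,\hat{\cP}^2}{\det(\p f_A/\p\sigma_{A'})_{A,A'\neq1,2,3}}\,.
\end{equation}
It follows from the proof for Yang--Mills theory~\cite{DG}, the KLT relations and KLT orthogonality~\cite{CHYklt}. The powers of $-\frac12$ are fixed by the soft theorem for metric perturbations $\epsilon\epsilon\,\e^{k\cdot x}$. The Pfaffian $\hat{\cP}$ is \eqref{Pf}, with $\hat P$ in place of $P$ and with $\prod_rL_r$ replaced by $\prod_aV_a$, where
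\begin{equation}\label{Va}
V_a=\big(P_++\tau\,\beta_a\cdot\psi\;\chi\big)(\sigma_a)\,.
\end{equation}

Adding flat directions changes neither side of \eqref{main}. We may therefore take $D$ large and all invariants generic, and specialise at the end. This is safe because the kernels of both sides have poles only at $\alpha_I=0$, $\omega_T=0$ and $(k_I+\omega_TN)^2=0$.

Let $\cX\subset M_{0,n+m}$ be the locus where the $m$ background equations $f_a=0$ hold. Varying $q_a\cdot(k_1-k_2)$ moves each $f_a$ independently, so $\cX$ is generically smooth by Sard's theorem. On $\cX$ we have $\frac12\hat P^2=\sum_{i=4}^nf_i\varphi_i$. Hence the 1-form $s=\sum_{i=4}^nf_i\,\d\sigma_i$ satisfies
\begin{equation}\label{Delta}
\Delta_I:=s(Y_I)=\frac{1}{2\pi\im}\oint_{\gamma_I}\frac{\hat P^2}{2P_+}\,\d\sigma\,.
\end{equation}

\begin{lemma}\label{lem:proper}
For all small $\tau\neq0$, the projection $\cX\to M_{0,n}$ is finite. Each boundary divisor has a neighbourhood, independent of $\tau$, over which $\Delta_I\neq0$.
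\end{lemma}

\begin{proof}
Take a sequence of points of $\cX$, with $\tau$ small and allowed to vary. Suppose that, in suitable coordinates, the external punctures in a non-empty proper subset $I$ tend to $0$ and the others tend to $\infty$. Pass to a subsequence on which every $\sigma_a$ converges. Let $T_0$ be the set of those tending to $0$, and $T$ the set with limits in $\mathbb{C}^*$. Then
\[
0=\sum_{a\in T}\sigma_af_a\;\longrightarrow\;q_T\cdot(k_I+q_{T_0})+\tfrac12q_T^2=\omega_T\alpha_I+O(\tau)\,,
\]
so $T$ must be empty.

With $I=\{i\}$, this prevents any $\sigma_a$ from approaching $\sigma_i$ over a compact subset of $M_{0,n}$, since we could rescale to put $\sigma_a=1$. Nor can a set $T\ni a_0$ of background punctures collide at fixed $\tau\neq0$, because $\sum_{a\in T}\sigma_{aa_0}f_a\to\frac12\tau^2\beta_T^2\neq0$. The projection is thus a proper map of affine varieties, and so is finite.

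Near the divisor $I$, take $\gamma_I$ to be the unit circle. Since $T$ is empty, $\hat P\to(k_I+q_{T_0})/\sigma$ there. Hence $\Delta_I\to k_I^2/2\alpha_I+\omega_{T_0}+O(\tau)\neq0$.
\end{proof}

The sum in \eqref{chy} is a sum of residues at the zeros of $s$ on $\cX$. Lemma~\ref{lem:res} of the appendix moves it to the corners:
\begin{equation}\label{corner}
\cM^{\mathrm{flat}}=\Big(\!-\frac12\Big)^{n+m-3}\delta^D\sum_\Gamma\oint_\Gamma\d^{n-3}\sigma\,(\sigma_{12}\sigma_{23}\sigma_{31})^2J_\Gamma\sum_{f_a=0}\frac{\hat{\cP}^2}{\det(\p f_a/\p\sigma_b)}\prod_{I\in\Gamma}\frac{-1}{\Delta_I}\,.
\end{equation}
The inner sum runs over the background punctures at fixed external ones. It is a sum of Grothendieck residues in a proper family, so it is holomorphic near the torus for all small $\tau\neq0$. Its Laurent coefficients in $\tau$ can therefore be computed at generic $\sigma_i$ and integrated term by term.

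\subsection{Resumming the background}\label{sec:resum}

\paragraph{Clusters:} Distribute the background gravitons into sets $T_1,\ldots,T_{n-2}$, which may be empty. For $a\in T=T_r$, put $\sigma_a=z_r+\tau\xi_a/\rho_r$. Dropping the index $r$, we have $f_a=\tau g_a+O(\tau^2)$, with
\begin{equation}\label{g}
g_a=\omega_a\xi_a+\beta_a\cdot p+\rho\sum_{b\in T\setminus a}\frac{\beta_a\cdot\beta_b}{\xi_a-\xi_b}\,.
\end{equation}
For real parameters with $\omega_a>0$ and $\rho\,\beta_a\cdot\beta_b<0$, this is the gradient of a proper, strictly convex function on each ordering of the real $\xi_a$. So $g=0$ has at least $|T|!$ simple solutions for generic parameters. By the implicit function theorem, these give
\[
\sum_{T_1,\ldots,T_{n-2}}\prod_r|T_r|!=(n-2)(n-1)\cdots(n+m-3)
\]
solutions of $f_a=0$.

There are no others. The $f_a=0$ are the critical point equations of a product of powers of linear functions. The number of isolated critical points is at most the absolute Euler characteristic of the complement of the hyperplanes~\cite{Varchenko,OT}. That complement is the configuration space of $m$ points on an $n$-punctured sphere, with Euler characteristic $(2-n)(1-n)\cdots(3-n-m)$.

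On these solutions, the Jacobian in \eqref{corner} tends to $\prod_r\rho_r^{|T_r|}\det(\p g/\p\xi)_{T_r}$, and $\hat P\to P+\sum_r\omega_{T_r}N/(\sigma-z_r)$. Since $\epsilon_i\cdot N=0$, the external $V_i$ lose all dependence on the background. Evaluating \eqref{Delta} by residues gives
\begin{equation}\label{Dlim}
\Delta_I\;\longrightarrow\sum_{r\text{ on side }I}\Big(\omega_{T_r}+\frac{p_r^2}{2\rho_r}\Big)\,.
\end{equation}

\paragraph{Fermions:} In $\prod_{a\in T}V_a$, each factor is of order $\tau$. Consider a term with $j$ fermion bilinears. The field $\chi$ has no contraction with itself or with $\beta_a\cdot\psi$, so by antisymmetry the product of $j$ such fields is of order $\tau^{j(j-1)/2}$. Each of the at most $\lfloor j/2\rfloor$ contractions among the $\beta_a\cdot\psi$ gives $\tau^{-1}$.

The leading terms are therefore $j=0$, $j=1$, and $j=2$ with a contraction. For the pair $a,b$, the last gives $\tau^2\beta_a\cdot\beta_b\,\chi\p\chi$. With $\Pi=\prod_{a\in T}\xi_a$ and $\nabla=-\rho\sum_a\beta_a\,\p/\p\xi_a$,
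\[
\prod_{a\in T}V_a=\tau^{|T|}\Big(1-\frac{\psi\chi\cdot\nabla}{\rho}+\frac{\chi\p\chi\;\nabla^2}{2\rho^2}\Big)\Pi+O(\tau^{|T|+1})\,.
\]
Since $(\p_a-\p_b)\Pi=-(\xi_a-\xi_b)\,\p_a\p_b\Pi$, the cluster equations imply
\[
0=\sum_ag_a\,\p_a\Pi=\Big(\omega_T-\frac{p\cdot\nabla}{\rho}-\frac{\nabla^2}{2\rho}\Big)\Pi\,.
\]
Eliminating $\nabla^2\Pi$ gives
\begin{equation}\label{ope}
\prod_{a\in T}V_a=\tau^{|T|}\,L\big|_{\p_y\to\nabla,\;\p_u\to\omega_T}\,\Pi+O(\tau^{|T|+1})\,.
\end{equation}
The flat amplitude is thus of order $\tau^{2m}$, as claimed in \S\ref{sec:waves}. There are two Pfaffians, so each cluster contributes through bilinears in $\Pi$ and $\nabla\Pi$, summed with the weight
\[
\lla\,\cdot\,\rra=\Big(\!-\frac{1}{2\rho}\Big)^{|T|}\sum_{g=0}\frac{(\,\cdot\,)}{\det(\p g/\p\xi)}\,.
\]

\begin{lemma}\label{lem:cluster}
Let $w_T(y)\,\e^{\omega_Tu}$ be the coefficient of $\prod_{a\in T}c_a$ in \eqref{w}, for $H_a=\frac12\beta_a\beta_a$. The sums $\lla\Pi^2\rra$, $\lla\Pi\,\nabla_i\Pi\rra$ and $\lla\nabla_i\Pi\,\nabla_j\Pi\rra$ are polynomials in the $\beta_a$. Their parts quadratic in each $\beta_a$ are $w_T(0)$, $\p_iw_T(0)$ and $\p_i\p_jw_T(0)$, respectively.
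\end{lemma}

\begin{proof}
The sums depend on the external particles only through $\rho$ and $p$. We can therefore compute them in the three-point process \eqref{three}. With $(\sigma_1,\sigma_2,\sigma_3)=(0,1,\infty)$, there is one interaction point $z=-\alpha_1/\alpha_3$, and
\[
\rho=\frac{\alpha_3^3}{\alpha_1\alpha_2}\,,\qquad p=\frac{\rho\,\ell}{\alpha_3}\,,\qquad\frac{pp}{\rho}=-\sum_i\frac{\bk_i\bk_i}{\alpha_i}\,.
\]
So \eqref{three} becomes
\begin{equation}\label{threew}
\cM_3=\delta^{D-1}\int\d u\;\e^{p^2u/2\rho}\,\frac{\alpha_3^2}{\rho^2}\,\big(e_3\cdot p+e_3\cdot\p_y\big)^2w\,\Big|_{y=0}\,.
\end{equation}

Now compute the same kernel from \eqref{chy} and \eqref{ope}. The fermions of particles 1 and 2 contract only with each other. At large $\sigma_3$,
\[
\la V_3\ra=-\frac{e_3\cdot\ell}{\sigma_3^2}\,,\qquad\la V_3\,\psi^i\chi\ra=\frac{\alpha_3\,e_3^i}{\sigma_3^2}\,,\qquad\la V_3\,\chi\p\chi\ra=0\,.
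\]
Hence $R=(\alpha_3/\rho)^2\,\lla(e_3\cdot p\,\Pi+e_3\cdot\nabla\Pi)^2\rra$. By \eqref{rule}, this is a polynomial whose multi-quadratic part is the kernel of \eqref{threew}. The equality holds whenever $e_3^2=0$ and $\omega_T=-p^2/2\rho$.

These two constraints can be removed. Give $p$ and $e_3$ components $p'$ and $e'$ along further flat directions, orthogonal to all the $\beta_a$. This changes none of $g$, $\nabla$ and $w$, while $p'^2$, $e'^2$ and $e'\cdot p'$ are arbitrary. The equality therefore holds with $\omega_T$, the number $e_3\cdot p$ and the original components of $e_3$ all independent. Comparing coefficients of the last two proves the lemma.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:pw}]
Insert \eqref{Dlim}, \eqref{ope} and lemma~\ref{lem:cluster} into \eqref{corner}, and apply \eqref{rule}. The plane wave kernel is
\begin{multline*}
\Big(\!-\frac12\Big)^{n-3}\delta^D\sum_\Gamma\oint_\Gamma\d^{n-3}\sigma\,(\sigma_{12}\sigma_{23}\sigma_{31})^2J_\Gamma\\
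\times\sum_{T_1,\ldots,T_{n-2}}\;\prod_{I\in\Gamma}\frac{-1}{\Delta_I}\;\bigg[\cP^2\big|_{\p_{u_r}\to\omega_{T_r}}\prod_rw_{r,T_r}(y_r)\bigg]_{y_r=0}\,,
\end{multline*}
with $\Delta_I$ given by \eqref{Dlim}.

Extracting the multilinear term of \eqref{main} gives the same sum over $T_1,\ldots,T_{n-2}$, with time dependence $\exp\sum_r(\omega_{T_r}+p_r^2/2\rho_r)u_r$. The residue theorem for $P^2/2P_+$ gives $\sum_rp_r^2/2\rho_r=\sum_ik_{i\,u}$, so the overall time integral supplies the missing delta function. Increasing $u_{I^+}-u_{I^-}$ shifts all the times on the side $I$. Each edge therefore gives $\int_0^\infty\e^{\Delta_It}\,\d t=-1/\Delta_I$, with the Feynman prescription. The kernels agree for every $m$.
\end{proof}

\subsection{Finite field strength}

When the wave leaves no velocity memory, the expansion in the background can be summed.

\begin{propn}\label{prop:finite}
Let $H_\zeta$ be smooth complex vacuum profiles supported in a fixed interval. Suppose they are holomorphic in $\zeta$ on a connected domain containing $0$, with $H_0=0$. If $E=1$ on both sides of the interval and $\det E\neq0$ throughout, then \eqref{main} is exact for every $\zeta$, at generic momenta.
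\end{propn}

\begin{proof}
In Einstein--Rosen coordinates the metric is regular, depends only on $u$, and equals $\eta$ outside the interval. Each Fourier mode of a wavefunction or propagator solves a linear ordinary differential equation in $u$ whose coefficients are holomorphic in $\zeta$. So the Feynman diagrams, like \eqref{main}, are finite sums of ordered integrals with holomorphic integrands. Outside the interval these integrands are polynomials times exponentials of $\zeta$-independent frequency, and integrate elementarily. Both sides are thus holomorphic in $\zeta$, and it suffices to compare Taylor coefficients.

These coefficients are integrals of kernels over imaginary $\omega_a$, at fixed $\Omega=\sum_a\omega_a$. We must show that the kernels agree as distributions. Put $\cE_I=k_I^2/2\alpha_I$. On both sides, a pole at $\omega_T+\cE_I=0$ is approached from negative real part (the Feynman prescription). A pole at $\omega_T=0$ is approached from positive real part (the retarded prescription).

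Each $\cE_I$ has its own pole at $\alpha_I=0$, so for generic momenta the $\cE_I$ and $\Omega$ are linearly independent over $\mathbb{Q}$. Choose a $\mathbb{Q}$-linear map $\theta:\im\mathbb{R}\to\mathbb{R}$ with $\theta(\cE_I)=1$ and $\theta(\Omega)=0$. At any point $\omega^0$, and for small $\varepsilon>0$, the real direction
\[
\theta(\omega^0_a)+\varepsilon\,(1-m\,\omega_a^0/\Omega)
\]
preserves $\Omega$ and meets the prescription for every pole through $\omega^0$. Near $\omega^0$, both distributions are therefore the same boundary value of the same rational function.
\end{proof}

An example is $H=\zeta\ddot f\,ee$, with $e$ null and $f$ compactly supported, for which $E=1+\zeta f\,ee$. In four dimensions these are the self-dual plane waves of~\cite{AMS} with compactly supported profile, so all their helicity amplitudes are obtained at arbitrary strength. The same holds for any train of disjoint pulses of both chiralities.

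\subsection{Consistency checks}

The proof of lemma~\ref{lem:cluster} is indirect, but small clusters can be summed by hand. For one graviton, $\xi=-\beta\cdot p/\omega$. The three sums are
\[
-\frac{p\cdot H_1p}{\rho\,\omega^3}\,,\qquad-\frac{H_1p}{\omega^2}\,,\qquad-\frac{\rho H_1}{\omega}\,,
\]
which are the linear terms of $w$, $\p w$ and $\p\p w$ at $y=0$.

For two gravitons and $p=0$, there are two solutions. Each has $\Pi=\rho\,\beta_1\cdot\beta_2/(\omega_1+\omega_2)$ and Jacobian $2\omega_1\omega_2$, so
\[
\lla\Pi^2\rra=\frac{\mathrm{tr}(H_1H_2)}{\omega_1\omega_2(\omega_1+\omega_2)^2}\,.
\]
This is the bilinear term of $(\det E)^{-1/2}$, by the Raychaudhuri equation $\p_u^2\log\det E=-\mathrm{tr}\,S^2$. The check tests focusing, which is absent on self-dual waves.

Finally, take $n=3$ with general polarisations, and put $t=(e_1\cdot e_2)\,e_3/\alpha_3+\text{cyclic}$. Wick's theorem gives $\sigma_{12}\sigma_{23}\sigma_{31}\cP=\pm(\alpha_3^2/\rho)\,t\cdot(p+\p_y)$. Then \eqref{main} becomes
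\[
\cM_3=\delta^{D-1}\int\frac{\d u}{\sqrt{\det E}}\;\e^{p\cdot Bp/2\rho}\Big[\alpha_3^2\,(t\cdot E^{-T}\ell)^2-\alpha_1\alpha_2\alpha_3\;t\cdot St\Big]\,.
\]
This is the full three-graviton amplitude of~\cite{ACMN}, including its tail. Only the term proportional to $(e_1\cdot e_2)^2$ was used as input.

\section{Discussion}\label{sec:disc}

We have obtained graviton amplitudes at all multiplicities on self-dual radiative space-times and on arbitrary vacuum plane waves. The second case shows that closed formulae do not require a self-dual background. It is enough for the background punctures to cluster at a fixed number of points. Self-duality does buy fewer integrals: \eqref{mhv} has one lightfront integral on a plane wave, while \eqref{main} has $n-2$.

Two analytic questions remain open. First, for $d>1$ the moduli integral in \eqref{sdamp} is defined through its expansion in the background, each term being a sum of residues. We have not constructed a convergent contour at finite field. Second, a real sandwich wave focuses null geodesics, so proposition~\ref{prop:finite} does not apply to it. For such waves \eqref{main} is established to all orders, but we have not analysed caustics or late-time boundary terms. These issues already arise at three points.

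It would be interesting to derive the insertion $L_r$ from the ambitwistor string on a plane wave~\cite{ACMN2}. The cluster method should also be tried for gauge theory plane waves, where it could shed light on the curved space double copy.

\appendix

\section{A residue theorem}\label{app}

The following argument adapts the localisation of intersection numbers to corners, due to Matsumoto~\cite{Matsumoto} and applied to the CHY formula by Mizera~\cite{Mizera}. Because each $Y_I$ is defined along a whole divisor, poles of any order are allowed at the boundary.

\begin{lemma}\label{lem:res}
Let $M=M_{0,n}$ and $k=n-3$, and let $\pi:\cX\to M$ be finite with $\cX$ smooth. Let $s$ be a holomorphic section of $\pi^*T^*M$ with finitely many zeros, and $\varpi$ a holomorphic section of $K_\cX\otimes\pi^*K_M$. Suppose $\Delta_I=s(Y_I)$ is nowhere zero over a neighbourhood $U_I$ of each boundary divisor. Then
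\[
\sum_{s=0}\mathrm{Res}\,\frac{\varpi}{s}=(-1)^k\sum_\Gamma\oint_\Gamma\pi_*\,\frac{\varpi(Y_{I_1},\ldots,Y_{I_k})}{\Delta_{I_1}\cdots\Delta_{I_k}}\,.
\]
\end{lemma}

\begin{proof}
On $\bigoplus\Omega^{0,i}(\cX,\wedge^j\pi^*TM)$, graded by $i-j$, consider the differential $Q=\dbar+\iota_s$. For a compactly supported $Q$-closed element $\Xi$ of degree zero, define $\mathcal{I}(\Xi)=\int_\cX\varpi\cdot\Xi_{k,k}$.

This number depends only on $\Xi$ near the zeros of $s$. Indeed, away from the zeros we can choose a smooth $Y$ with $s(Y)=1$. Then $QY=1+\dbar Y$ is invertible, and $Q(Y/QY)=1$. Any $\Xi$ supported there equals $Q(\Xi\,Y/QY)$, so $\mathcal{I}(\Xi)=0$ by Stokes' theorem.

We compare two choices of $\Xi$, both equal to $1$ near the zeros. For the first, write $s=\sum_if_i\,\d\sigma_i$. Near each zero, take bump functions $b_i$ of $|f_i|$ and set
\[
\Xi=\prod_i\Big(b_i+\dbar b_i\;\frac{\p_{\sigma_i}}{f_i}\Big)\,.
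\]
Stokes' theorem turns $\mathcal{I}(\Xi)$ into a universal constant times the sum of the residues.

For the second, shrink the $U_I$ so that they meet only when their divisors do. Take bump functions $b_I$ supported in $U_I$ and equal to $1$ near the divisor, and set
\[
\Xi'=\prod_I\Big(1-Q\,\frac{b_IY_I}{\Delta_I}\Big)=\prod_I\Big(1-b_I-\dbar b_I\;\frac{Y_I}{\Delta_I}\Big)\,.
\]
This vanishes near the boundary, so it has compact support because $\pi$ is proper. Its $(k,k)$ component needs $k$ distinct factors $\dbar b_I$, and is therefore supported near the corners. At the corner $\Gamma$ it equals $(-1)^k\prod_a\dbar b_{I_a}Y_{I_a}/\Delta_{I_a}$. Stokes' theorem gives the torus integral with the same universal constant, and $\mathcal{I}(\Xi)=\mathcal{I}(\Xi')$ is the claim.
\end{proof}

\end{document}
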